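\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\PC}{\mathbb{P}\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sone}{\mathcal{S}}
\newcommand{\h}{\mathbb{H}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}

\title{Isometries and coarse geometry of the space of projective filling currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sapir extended the symmetrized Thurston metric from Teichm\"uller space $\T(S)$ to the space $\PC_{fill}(S)$ of projective filling currents. We show that the isometry group of this space is the extended mapping class group, for every closed orientable surface of genus at least 2. Along the way, we show that every bijection of the space of currents that preserves the intersection form is a mapping class, which answers a question of Jyothis. We also prove Sapir's conjecture that $\PC_{fill}(S)$ is not quasi-isometric to $\T(S)$. In fact, it does not even coarsely embed in $\T(S)$.
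\end{abstract}

\maketitle

\section{Introduction}
Let $S$ be a closed orientable surface of genus $g\geq 2$. Thurston \cite{Thu} compared two hyperbolic metrics on $S$ by the largest ratio between the lengths they give to a curve. Bonahon's intersection form \cite{Bon88} lets one take such ratios for any two filling geodesic currents. Sapir \cite[Theorem 1.1]{Sap} proved that
\[
 d_{Th}(\mu,\nu)=\sup_{\lambda}\log\frac{i(\nu,\lambda)}{i(\mu,\lambda)}+\sup_{\lambda}\log\frac{i(\mu,\lambda)}{i(\nu,\lambda)},
\]
where $\lambda$ runs over the non-zero currents, is a complete, proper metric on the space $\PC_{fill}(S)$ of projective filling currents. It extends the symmetrized Thurston metric on $\T(S)$, and mapping classes act on it by isometries.

We show that there are no other isometries. Isometries are always assumed to be onto.

\begin{theorem}\label{thm:isom}
Let $S$ and $S'$ be closed orientable surfaces of genus at least $2$. Every isometry $\PC_{fill}(S)\to\PC_{fill}(S')$ for the metric $d_{Th}$ is induced by a homeomorphism $S\to S'$, which is unique up to isotopy. In particular, the isometry group of $\PC_{fill}(S)$ is the extended mapping class group $\Mod^\pm(S)$.
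\end{theorem}

Genus 2 is not an exception. The hyperelliptic involution acts trivially on $\T(S)$, but not on $\PC_{fill}(S)$.

The proof has two halves. Call two bijections $L,M:\C(S)\to\C(S')$ between spaces of currents a \textbf{dual pair} if
\[
 i(L\mu,M\lambda)=i(\mu,\lambda)\qquad\text{for all }\mu,\lambda\in\C(S).
\]
We first show that every isometry comes from a dual pair. We then classify dual pairs.

\begin{theorem}\label{thm:pairs}
For every dual pair $(L,M)$ there are a homeomorphism $\phi:S\to S'$ and a constant $c>0$ so that $L=c\,\phi_*$ and $M=c^{-1}\phi_*$. In particular, the group of bijections of $\C(S)$ that preserve the intersection form is $\Mod^\pm(S)$.
\end{theorem}

\subsection{Connection to earlier rigidity results}
Theorem \ref{thm:isom} is an analogue of the theorems of Royden \cite{Roy} for the Teichm\"uller metric and of Walsh \cite{Wal} for the asymmetric Thurston metric on $\T(S)$. The closest earlier result for currents is due to Jyothis and Mart\'inez-Granado \cite{JMG}. They study the asymmetric metric
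\[
 d(\mu,\nu)=\sup_\lambda\log\frac{h(\nu)\,i(\nu,\lambda)}{h(\mu)\,i(\mu,\lambda)}
\]
on $\PC_{fill}(S)$, where $h$ is the entropy. Using its horofunction boundary, they prove that surfaces of different genera give non-isometric spaces. The metric $d$ is $\Mod^\pm(S)$-invariant, and $d(\mu,\nu)+d(\nu,\mu)=d_{Th}(\mu,\nu)$. So Theorem \ref{thm:isom} gives the following strengthening of their theorem.

\begin{cor}
Every isometry $(\PC_{fill}(S),d)\to(\PC_{fill}(S'),d)$ is induced by a homeomorphism. The isometry group of $(\PC_{fill}(S),d)$ is $\Mod^\pm(S)$.
\end{cor}

The homeomorphisms of the space of measured laminations that preserve intersection number were classified by Ohshika and Papadopoulos \cite{OP}, and independently by Jyothis \cite{Jyo}. Jyothis also showed that a homeomorphism of $\C(S)$ preserving the intersection form acts on simple curves as a mapping class, and asked whether it must be a mapping class. The difficulty is that simple curves do not distinguish non-simple ones. Theorem \ref{thm:pairs} answers this question.

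\subsection{Coarse geometry of $\PC_{fill}(S)$}
Sapir showed that there is no quasi-isometric projection from $\PC_{fill}(S)$ to $\T(S)$, and conjectured that the two spaces are not quasi-isometric \cite[Theorem 1.3 and Conjecture 1.4]{Sap}. We prove a stronger statement. Recall that a map $F$ between metric spaces is a coarse embedding if $d(Fx,Fy)$ is bounded above and below by non-decreasing functions of $d(x,y)$ that tend to infinity.

\begin{theorem}\label{thm:coarse}
The space $\PC_{fill}(S)$ contains a copy, isometric up to an additive error, of a convex cone with non-empty interior in a normed space of dimension $8g-9$. If $S'$ has genus $g'\geq2$ and $6g'-6<8g-9$, then there is no coarse embedding of $\PC_{fill}(S)$ into $(\T(S'),d_{Th})$. In particular, $\PC_{fill}(S)$ is not quasi-isometric to $\T(S)$ for any $g\geq 2$.
\end{theorem}

We do not prove a matching upper bound for the dimension of such cones.

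\begin{ques}
Is $8g-9$ the largest dimension of a Euclidean orthant that embeds quasi-isometrically in $\PC_{fill}(S)$?
\end{ques}

\subsection{Organization of the paper}
Section \ref{sec:background} collects the facts we use about currents. In Section \ref{sec:stable} we show that any two curves realize the two suprema in $d_{Th}$ on a large open set. In Section \ref{sec:linear} we deduce that isometries come from dual pairs. Sections \ref{sec:simple} through \ref{sec:all} classify dual pairs by their action on simple curves, then on curves that cross a fixed simple curve once, and then on all curves. Section \ref{sec:coarse} proves Theorem \ref{thm:coarse}, and can be read independently.

\section{Background}\label{sec:background}
Fix a hyperbolic metric $S=\h/\Gamma$. We write $|pq|$ for distance in $\h$. A \textbf{line} is a complete unoriented geodesic in $\h$, and a \textbf{current} is a $\Gamma$-invariant Radon measure on the space of lines. A \textbf{curve} is a primitive closed geodesic $\gamma$. We write $|\gamma|$ for its length, and identify it with the counting measure on its lifts. An element $a\neq1$ of $\Gamma$ has attracting and repelling fixed points $a^+$ and $a^-$, and represents a multiple of a curve. A current is \textbf{filling} if it has positive intersection with every non-zero current. It is \textbf{ergodic} if it spans an extreme ray of $\C(S)$, as every curve does. We write $\ell_\lambda$ for the function $i(\cdot,\lambda)$.

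We use the following facts.
\begin{enumerate}
\item[(C1)] The form $i$ is continuous and $\PC(S)$ is compact. Curves are dense in $\PC(S)$, and remain so after finitely many are removed \cite{Bon86,Bon88}. A current is determined by its intersections with curves \cite{Otal}. It follows that a sequence of currents converges as soon as its intersections with each filling current converge.
\item[(C2)] The atoms of a current are lifts of curves. For $a\neq 1$ in $\Gamma$, the lines ending at $a^+$, other than the axis of $a$, have measure zero \cite[Chapter 8]{Mar}.
\item[(C3)] If $\mu$ is filling, then every line crosses a line in its support. If $\mu$ is not filling, then either $i(\mu,\gamma)=0$ for some curve $\gamma$, or $i(\mu,\mu)=0$ \cite[Theorems 1.3 and 1.7]{BIPP}.
\item[(C4)] Every automorphism of the graph of simple curves and disjointness comes from $\Mod^\pm(S)$. The only non-trivial mapping class fixing all simple curves is the hyperelliptic involution $\iota$ in genus 2 \cite{Iva,Luo}.
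\end{enumerate}
The function $d_{Th}$ is weak$^*$ continuous and its closed balls are weak$^*$ compact \cite{Sap}. So it induces the weak$^*$ topology. By (C1), the two suprema defining it are attained.

For a line $l$, let $s_l$ be $0$ on $l$ and $\pm1$ on its two sides. Following \cite[Section 4]{BIPP}, set
\[
 d_\mu(p,q)=\frac12\int|s_l(p)-s_l(q)|\,d\mu(l).
\]
This is a $\Gamma$-invariant pseudo-metric that is additive along geodesics. We have $i(\mu,a)=d_\mu(p,ap)$ for $p$ on the axis of $a$, and $i(\mu,a)=\lim d_\mu(p,a^np)/n$ for every $p$. If $\mu$ is filling, then (C3) and compactness of the unit tangent bundle give $d_\mu(p,q)\geq c|pq|-C$ for some $c,C>0$.

\subsection{Cross-ratios}
We will recover the measures of certain sets of lines from intersection numbers. This technique goes back to Otal \cite{Otal}, and is developed systematically in \cite{MGT}. We prove the form of it that we need.

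Fix a current $\lambda$. A point of $\h\cup\partial\h$ is \textbf{generic} if the lines through it have measure zero. If the axis of $a$ is not an atom, then $a^\pm$ are generic, and so are all but countably many points of the axis. For generic $p\in\h$ and distinct generic $x,y\in\partial\h$, let $(x|y)_p$ be the measure of the lines separating $p$ from both $x$ and $y$. This is finite, and is continuous at generic $x,y$. Set
\[
 [x,y;r,s]_\lambda=(x|r)_p+(y|s)_p-(x|s)_p-(y|r)_p .
\]
This is the measure of the lines separating $\{x,r\}$ from $\{y,s\}$, minus the measure of those separating $\{x,s\}$ from $\{y,r\}$.

\begin{lem}\label{lem:cross}
Suppose $a,b\in\Gamma$ do not commute, and the axes of $a$, $b$ and $ab$ are not atoms of $\lambda$. Then
\[
 i(\lambda,a)+i(\lambda,b)-i(\lambda,ab)=2\,[a^-,b^-;(ba)^+,(ab)^+]_\lambda .
\]
\end{lem}
\begin{proof}
Let $\mathbf 1_{p|x}$ be the indicator function of the lines separating $p$ from $x$, and set $\beta_x(p,q)=\int(\mathbf 1_{p|x}-\mathbf 1_{q|x})\,d\lambda$. This is an equivariant cocycle in $p,q$. Since $2(x|y)_p=\int(\mathbf 1_{p|x}+\mathbf 1_{p|y}-\mathbf 1_{x|y})\,d\lambda$, we have
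\[
 2(x|y)_p-2(x|y)_q=\beta_x(p,q)+\beta_y(p,q).
\]
For $h\in\{a,b,ab\}$, the number $\beta_{h^\pm}(p,hp)$ does not depend on $p$. Taking $p$ on the axis shows that it is $\pm i(\lambda,h)$.

Let $x=(ab)^+$ and $y=(ba)^+$, so that $ay=x$ and $bx=y$. Then $i(\lambda,ab)=\beta_x(p,ap)+\beta_y(p,bp)$. As $(a^-|y)_p=(a^-|x)_{ap}$ and $(b^-|x)_p=(b^-|y)_{bp}$, we also have
\begin{align*}
 2(a^-|y)_p-2(a^-|x)_p&=i(\lambda,a)-\beta_x(p,ap),\\
 2(b^-|x)_p-2(b^-|y)_p&=i(\lambda,b)-\beta_y(p,bp).
\end{align*}
Adding these proves the lemma.
\end{proof}

\begin{lem}\label{lem:box}
Let $B$ be a neighborhood of a line $l$, and let $F$ be a finite set of curves. There are a neighborhood $Q\subset B$ of $l$, and a finite real linear combination $v$ of curves not in $F$, so that $i(v,\lambda)=\lambda(Q)$ for all but finitely many curves $\lambda$, including all $\lambda\in F$.
\end{lem}
\begin{proof}
Choose $a,b$ with crossing axes close to $l$ that are not lifts of curves in $F$. We may arrange that one endpoint of $l$ lies between $a^-$ and $b^-$, and the other between $a^+$ and $b^+$. Replace $a$ and $b$ by high powers. Then $(ab)^+$ is close to $a^+$ and $(ba)^+$ is close to $b^+$. The axis of $ab$ is close to the line from $b^-$ to $a^+$, so it is not a lift of a curve in $F$. Let $Q$ be the set of lines separating $\{a^-,(ba)^+\}$ from $\{b^-,(ab)^+\}$, and apply Lemma \ref{lem:cross} to $v=\frac12(a+b-ab)$.
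\end{proof}

\section{Stably optimal curves}\label{sec:stable}
In ergodic optimization, a maximizing periodic orbit often stays maximizing under perturbation; see \cite{YH,Con}. The next lemma is a version of this phenomenon for the weak$^*$ topology on currents.

\begin{lem}\label{lem:lock}
Let $\tilde\gamma$ be a lift of a curve $\gamma$, and let $\mu$ be a filling current with no atom at $\tilde\gamma$. There is a neighborhood $B$ of $\tilde\gamma$ with the following property. For every $\e>0$, all $\nu$ in some neighborhood of $\mu$, and all curves $\lambda\neq\gamma$,
\[
 \left|\frac{i(\nu,\lambda)}{i(\nu,\gamma)}-\frac{i(\mu,\lambda)}{i(\mu,\gamma)}\right|\leq\e E(\lambda),
 \qquad\text{where}\quad E(\lambda)=\frac{i(\mu,\lambda)}{i(\mu,\gamma)}-\lambda(B)\geq0 .
\]
\end{lem}
\begin{proof}
Scale so that $i(\mu,\gamma)=i(\nu,\gamma)=1$. Let $a$ generate the stabilizer of $\tilde\gamma$, and let $o\in\tilde\gamma$ be generic for $\mu$. Choose $0<c\leq 1$ and $C$ so that $d_\mu(p,q)\geq c|pq|-C$, and so that $d_\nu(p,q)\leq C$ whenever $|pq|\leq1+\operatorname{diam}S$ and $\nu$ is near $\mu$.

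First, we claim that for each $\theta>0$ and all $\nu$ close enough to $\mu$,
\begin{equation}\label{eq:uniform}
 |d_\nu(p,q)-d_\mu(p,q)|\leq\theta|pq|\qquad\text{for all }p,q\in\Gamma o .
\end{equation}
As $o$ is generic, $d_\nu(p,q)\to d_\mu(p,q)$ uniformly on pairs of orbit points at bounded distance. Let $N=(4C+1)/\theta$. If $|pq|\geq N$, cut $[p,q]$ into $k$ pieces with lengths in $[N,2N]$, and move each cut point to a nearest orbit point. This changes the total $d_\nu$-length and $d_\mu$-length by at most $2Ck$ each. So the left side of \eqref{eq:uniform} is at most $(4C+1)k\leq\theta|pq|$ for $\nu$ near $\mu$. This proves the claim. Taking stable lengths, we also get $|i(\nu,\lambda)-i(\mu,\lambda)|\leq\theta|\lambda|$.

Next we bound $E$ from below. For a large integer $R$, let $B$ be the set of lines within distance 1 of both $o$ and $a^{3R}o$. Fix a lift $\tilde\lambda$ of $\lambda$. A \textbf{run} of length $n$ is a maximal sequence $ho,hao,\dots,ha^no$ of points within distance 1 of $\tilde\lambda$, where $h\in\Gamma$. By convexity, each lift of $\gamma$ carries at most one run. Call a run long if $n\geq3R$, and suppose there are $m$ long runs per period of $\tilde\lambda$. Summing over these,
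\[
 \lambda(B)=\sum(n-3R+1).
\]
To each long run, assign the segment of $\tilde\lambda$ between the projections of $ha^Ro$ and $ha^{n-R}o$. Its $d_\mu$-length is at least $n-2R-2C$. Distinct lifts of $\gamma$ are 2-close only along a bounded length. So these segments are disjoint if $R$ is large, independently of $\lambda$. Let $G$ be the length of the rest of a period. If also $R\geq3C+2$, then
\begin{equation}\label{eq:penalty}
 E(\lambda)\geq m(R-3C-1)+cG\geq c(m+G).
\end{equation}
This includes the case $m=0$, where $G=|\lambda|$.

Now let $\eta>0$. Choose $0<\delta\leq1$ so that the lines meeting the closed $\delta$-ball about $o$ have $\mu$-measure less than $\eta$. The same then holds for $\nu$ near $\mu$. Choose $P>2R$ so that, in every run of length $n\geq2P$, the points $ha^Po$ and $ha^{n-P}o$ are within $\delta$ of $\tilde\lambda$. Cut $\tilde\lambda$ at the projections of all these points, and then replace each cut point by the corresponding orbit point. This changes the $d_\nu$-length and the $d_\mu$-length of a period by at most $4m\eta$ each. A piece inside a run now has length $n-2P$ for both $d_\nu$ and $d_\mu$. The other pieces have total hyperbolic length at most $K(m+G)$, where $K$ depends only on $P$ and $\gamma$. By \eqref{eq:uniform},
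\[
 |i(\nu,\lambda)-i(\mu,\lambda)|\leq8m\eta+\theta K(m+G).
\]
This also holds if there are no cut points, since then $|\lambda|\leq K(m+G)$. By \eqref{eq:penalty}, it suffices to take $\eta=c\e/16$ and then $\theta=c\e/2K$.
\end{proof}

\begin{prop}\label{prop:between}
Let $\gamma_1\neq\gamma_2$ be curves, and let $f=\log(\ell_{\gamma_1}/\ell_{\gamma_2})$. There is a dense connected set $\mathcal U\subset\PC_{fill}(S)$ with the following property. For each $\mu\in\mathcal U$ there are $\mu_\pm\in\PC_{fill}(S)$ so that, for all $\nu$ near $\mu$,
\[
 d_{Th}(\mu_-,\nu)=f(\nu)-f(\mu_-)\quad\text{and}\quad d_{Th}(\nu,\mu_+)=f(\mu_+)-f(\nu).
\]
\end{prop}
\begin{proof}
Let $\mathcal U$ consist of the filling currents that have atoms on every curve except $\gamma_1$ and $\gamma_2$, and no atoms on these two. This set is convex. It is dense, as we can add a small sum of all the other curves to any curve other than $\gamma_1,\gamma_2$.

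Fix $\mu\in\mathcal U$. Let $m_j=i(\mu,\gamma_j)$, and let $B_j$ and $E_j$ be given by Lemma \ref{lem:lock} for $\gamma_j$. By Lemma \ref{lem:box}, there are linear combinations $v_1,v_2$ of curves other than $\gamma_1,\gamma_2$ so that $i(v_j,\gamma_k)=\delta_{jk}$, and $0\leq i(v_j,\lambda)\leq\lambda(B_j)$ for all but finitely many curves $\lambda$. For small $s>0$, the measures
\[
 \mu_\pm=\mu\pm s(v_1-v_2)
\]
are at least $\mu/2$, so they are filling currents. We have $i(\mu_+,\gamma_1)=m_1+s$ and $i(\mu_+,\gamma_2)=m_2-s$. For all but finitely many curves $\lambda$,
\[
 (m_2-s)\frac{i(\mu,\lambda)}{m_2}+sE_2(\lambda)\ \leq\ i(\mu_+,\lambda)\ \leq\ (m_1+s)\frac{i(\mu,\lambda)}{m_1}-sE_1(\lambda).
\]
Apply Lemma \ref{lem:lock} with $\e=s/(m_1+m_2+s)$. For $\nu$ near $\mu$, we get
\[
 \frac{i(\mu_+,\gamma_2)}{i(\nu,\gamma_2)}\leq\frac{i(\mu_+,\lambda)}{i(\nu,\lambda)}\leq\frac{i(\mu_+,\gamma_1)}{i(\nu,\gamma_1)}.
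\]
By density this holds for all non-zero currents $\lambda$, which gives the formula for $\mu_+$. Exchanging $\gamma_1$ and $\gamma_2$ gives the one for $\mu_-$.
\end{proof}

\section{Isometries are linear}\label{sec:linear}
By (C1), the two maps in a dual pair are automatically linear homeomorphisms. So they preserve ergodic currents, as well as filling currents. If $(L,M)$ is a dual pair, then so are $(M,L)$ and $(L^{-1},M^{-1})$.

\begin{prop}\label{prop:linear}
Every isometry $\Phi:\PC_{fill}(S)\to\PC_{fill}(S')$ is induced by the first map of a dual pair.
\end{prop}
\begin{proof}
We first show that for any curves $\gamma_1\neq\gamma_2$ on $S$, there are non-zero currents $\lambda_1,\lambda_2$ on $S'$ with
\begin{equation}\label{eq:ratio}
 \ell_{\gamma_1}/\ell_{\gamma_2}=(\ell_{\lambda_1}/\ell_{\lambda_2})\circ\Phi .
\end{equation}
Take $f$, $\mu\in\mathcal U$ and $\mu_\pm$ as in Proposition \ref{prop:between}. Since $f$ is 1-Lipschitz, every $\nu$ near $\mu$ satisfies
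\[
 d_{Th}(\mu_-,\nu)+d_{Th}(\nu,\mu_+)=d_{Th}(\mu_-,\mu_+).
\]
Choose $\lambda_1,\lambda_2$ so that $f'=\log(\ell_{\lambda_1}/\ell_{\lambda_2})$ satisfies $f'(\Phi\mu_+)-f'(\Phi\mu_-)=d_{Th}(\mu_-,\mu_+)$. As $f'\circ\Phi$ is also 1-Lipschitz, we must have
\[
 f'(\Phi\nu)-f'(\Phi\mu_-)=d_{Th}(\mu_-,\nu)=f(\nu)-f(\mu_-).
\]
After scaling $\lambda_1$, we get \eqref{eq:ratio} on a neighborhood of $\mu$. Two ratios of linear functions that agree on a non-empty open set agree everywhere, as we see by restricting them to line segments. Since $\Phi$ is a homeomorphism and $\mathcal U$ is connected, the same function $f'$ works for all $\mu\in\mathcal U$. Since $\mathcal U$ is dense, \eqref{eq:ratio} holds everywhere.

Fix a curve $\gamma_0$. For $\gamma\neq\gamma_0$, write
\[
 r_\gamma=(\ell_\gamma/\ell_{\gamma_0})\circ\Phi^{-1}=\ell_{p_\gamma}/\ell_{q_\gamma}.
\]
This is non-constant by (C1). For $\gamma\neq\delta$, the quotient $r_\gamma/r_\delta$ is again a non-constant ratio of two linear functions, by \eqref{eq:ratio}. Apply unique factorization of polynomials on a finite-dimensional subcone where the non-proportional functions involved remain non-proportional. We find that $[p_\gamma]=[p_\delta]$ or $[q_\gamma]=[q_\delta]$. As this holds for every pair, either all the $p_\gamma$ are proportional, or all the $q_\gamma$ are.

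Suppose the former, and scale so that the $p_\gamma$ are equal. Take curves $\gamma\neq\delta$ other than $\gamma_0$, and weighted curves $c_k\delta_k\to\gamma+\delta$. Then $c_kr_{\delta_k}\to r_\gamma+r_\delta$. So the function
\[
 (1/\ell_{q_\gamma}+1/\ell_{q_\delta})^{-1}
\]
is a pointwise limit of linear functions on $\C_{fill}(S')$. But it is not linear, because $q_\gamma$ and $q_\delta$ are not proportional. Thus the $q_\gamma$ are proportional, and we scale them to be equal.

We now have currents $\gamma^*$ on $S'$, for all curves $\gamma$ including $\gamma_0$, with $r_\gamma=\ell_{\gamma^*}/\ell_{\gamma_0^*}$. So each filling $\mu'$ on $S'$ has a representative $L'\mu'$ of $\Phi^{-1}[\mu']$ with
\[
 i(L'\mu',\gamma)=i(\mu',\gamma^*)\qquad\text{for all curves }\gamma .
\]
By (C1), $L'$ is linear. If $c_k\gamma_k\to\lambda$, then by (C1) again $c_k\gamma_k^*$ converges to a current $M\lambda$ with $i(L'\mu',\lambda)=i(\mu',M\lambda)$ for all filling $\mu'$.

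In the same way, $\Phi$ has a linear lift $L$, and there is a map $M'$ with $i(L\mu,\lambda')=i(\mu,M'\lambda')$. The linear map $L'L$ preserves every ray, so it is a scalar. We rescale so that $L'=L^{-1}$, and then $M'=M^{-1}$. Finally, the last two identities and (C1) extend $L$ and $L'$ by continuity to mutually inverse maps on all currents. Then $(L,M)$ is a dual pair.
\end{proof}

\section{Simple curves}\label{sec:simple}
For $L=M$, the next lemma is essentially contained in \cite{Jyo}.

\begin{lem}\label{lem:simple}
For every dual pair there are a homeomorphism $\phi:S\to S'$ and $c>0$ so that $L\alpha=c\,\phi(\alpha)$ and $M\alpha=c^{-1}\phi(\alpha)$ for all simple curves $\alpha$.
\end{lem}
\begin{proof}
Let $Z(\lambda)=\{\mu : i(\lambda,\mu)=0\}$, so that $Z(L\lambda)=MZ(\lambda)$ and $Z(M\lambda)=LZ(\lambda)$. Given a simple curve $\alpha$, let $\eta$ be a sum of curves that fill its complement. Then $Z(\eta)$ is the ray through $\alpha$, so $Z(M\eta)$ is the ray through $L\alpha$.

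If $i(M\eta,M\eta)=0$, then $M\eta$ is proportional to $L\alpha$, and so $Z(L\alpha)=MZ(\alpha)$ is a ray. This is false. By (C3), $Z(M\eta)$ therefore contains a curve $\beta$. If $\beta$ were not simple, a proper subloop of $\beta$ would give a shorter curve in $Z(M\eta)$. So $L\alpha$ is a multiple of a simple curve $\phi(\alpha)$. Likewise, $M\alpha$ is a multiple of a simple curve $\psi(\alpha)$. The maps $\phi$ and $\psi$ are bijections, and $i(\phi\alpha,\psi\beta)=0$ if and only if $i(\alpha,\beta)=0$.

Let $P$ be a pants decomposition. The simple curves that cross no curve of $\phi(P)$ are exactly those of $\psi(P)$. If two of them crossed each other, Dehn twisting would produce infinitely many. So the curves of $\psi(P)$ are disjoint, and by symmetry so are those of $\phi(P)$. Hence $\phi(P)\subset\psi(P)$, and the two sets are equal. Every simple curve is the intersection of the pants decompositions containing it, so $\phi=\psi$.

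Thus $\phi$ is an isomorphism of curve graphs. The genera agree, since pants decompositions have the same size, and by (C4) $\phi$ comes from a homeomorphism. Write $L\alpha=c_\alpha\phi(\alpha)$ and $M\alpha=c'_\alpha\phi(\alpha)$. Then $c_\alpha c'_\beta=1$ whenever $\alpha$ crosses $\beta$. Any two simple curves are crossed by a third, so $c_\alpha$ and $1/c'_\alpha$ equal a single constant.
\end{proof}

It remains to compute the group
\[
 K=\{\text{dual pairs on $S$ for which $L$ and $M$ fix every simple curve}\}.
\]
Anything we prove about $L$ for all $(L,M)\in K$ also applies to $M$ and to $L^{-1}$.

\section{Walls and chains}\label{sec:walls}
Fix a non-separating simple curve $\alpha$, and choose a positive side of it. We call its lifts \textbf{walls}, and the components of their complement \textbf{regions}. The group $\Gamma$ acts transitively on both. No non-trivial element preserves a pair of distinct walls, since it would fix the midpoint of their common perpendicular.

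A \textbf{$k$-chain} $\sigma$ is a sequence of $k\geq2$ walls that some line crosses consecutively. Let $N_\sigma(\lambda)$ be the measure of the lines crossing all the walls of $\sigma$. By (C2), $N_\sigma$ is continuous. By Poincar\'e recurrence, almost every line that crosses a wall crosses infinitely many in both directions.

An \textbf{arc} is a 2-chain up to $\Gamma$ and reversal. It is \textbf{positive} or \textbf{negative} if the region between its walls lies on that side of both of them. Otherwise it is a \textbf{through} arc. Counting each crossing with $\alpha$ by the arc on one side of it gives
\begin{equation}\label{eq:balance}
 i(\lambda,\alpha)=\sum_{x\text{ through}}N_x(\lambda)+2\sum_{x\text{ pos.}}N_x(\lambda)=\sum_{x\text{ through}}N_x(\lambda)+2\sum_{x\text{ neg.}}N_x(\lambda).
\end{equation}
We write $N(\lambda)$ for the function $x\mapsto N_x(\lambda)$ on arcs.

Say that a curve $\gamma$ crossing $\alpha$ is \textbf{$m$-rigid} if any two distinct lifts of $\gamma$ cross fewer than $m$ common walls.

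\begin{lem}\label{lem:rigid}
Let $\gamma$ be a curve with $i(\gamma,\alpha)=k>0$.
\begin{enumerate}
\item The curve $\gamma$ is $(k+2)$-rigid. If $k=1$, it is $2$-rigid.
\item Suppose $\gamma$ is $m$-rigid. Let $\lambda$ be an ergodic current with $i(\lambda,\alpha)=k$ and $N_\sigma(\lambda)=N_\sigma(\gamma)$ for all $(m+1)$-chains $\sigma$. Then $\lambda=\gamma$.
\end{enumerate}
\end{lem}
\begin{proof}
If two lifts share $k+2$ walls, then suitable generators of their stabilizers agree on two walls. So these generators are equal, and so are the lifts. If $k=1$, the stabilizer of a lift is transitive on its 2-chains. So if two lifts share a 2-chain, some element preserving that chain takes one lift to the other. This element is trivial.

For (2), almost every line for $\lambda$ crosses a bi-infinite sequence of walls, in which each $(m+1)$-chain is crossed by a lift of $\gamma$. The lifts for consecutive chains share $m$ walls, so they coincide. Thus the line is itself a lift of $\gamma$.
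\end{proof}

Let $A\neq B$ be walls, with stabilizers generated by $a$ and $b$. Set
\[
 \chi_\lambda(a,b)=[a^+,a^-;b^+,b^-]_\lambda .
\]
If $\sigma$ is the chain from $A$ to $B$, then $\chi_\lambda(a,b)=\pm N_\sigma(\lambda)$, with a sign that does not depend on $\lambda$.

\begin{lem}\label{lem:four}
Let $\lambda$ be a finite sum of ergodic currents that each cross $\alpha$, and let $z\in\Gamma$ satisfy $zA\neq B$. Then
\[
 \lim_{n\to\infty}\sum_{\e,\e'=\pm1}\e\e'\,i(\lambda,b^{\e'n}za^{\e n})=2\chi_\lambda(a,b)+2\chi_\lambda(a,z^{-1}bz).
\]
\end{lem}
\begin{proof}
Let $p=b^{\e'n}z$ and $q=a^{\e n}$. Write $a_\e$ for $a^+$ or $a^-$ according to the sign of $\e$, and similarly for $b$. Then $q^-=a_{-\e}$, and as $n\to\infty$,
\[
 p^-\to z^{-1}b_{-\e'},\qquad (qp)^+\to a_\e,\qquad (pq)^+\to b_{\e'}.
\]
The atoms of $\lambda$ lie on finitely many curves, none of which is $\alpha$. The axes of $p$, $q$ and $pq$ converge to lines that share endpoints with walls. So these axes are not atoms for large $n$. By Lemma \ref{lem:cross}, $i(\lambda,p)+i(\lambda,q)-i(\lambda,pq)$ converges to
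\[
 2\big((z^{-1}b_{-\e'}|a_\e)+(a_{-\e}|b_{\e'})-(z^{-1}b_{-\e'}|b_{\e'})-(a_{-\e}|a_\e)\big).
\]
Multiply by $\e\e'$ and sum. All terms depending on only one of the two signs cancel, and the formula follows.
\end{proof}

\section{Curves that cross $\alpha$ once}\label{sec:once}
Let $\Sone$ be the set of all curves, simple or not, with $i(\gamma,\alpha)=1$. Each has a single arc, which is a through arc, and every through arc occurs. Let $(L,M)\in K$. Note that $L$ preserves intersection numbers with all simple curves, and in particular with $\alpha$.

\begin{lem}\label{lem:arcs}
If $\gamma\in\Sone$, then $N(L\gamma)$ is supported on a single through arc. This arc depends only on the arc of $\gamma$.
\end{lem}
\begin{proof}
Suppose $\lambda$ and $\lambda'$ are finite weighted sums of curves that cross $\alpha$. We claim that
\begin{equation}\label{eq:profile}
 N(\lambda)=N(\lambda')\quad\text{implies}\quad N(L\lambda)=N(L\lambda').
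\end{equation}
A line inside a region crosses a lift of $\lambda$ exactly when it separates the walls where that lift enters and leaves the region. Together with \eqref{eq:balance}, this shows that $\lambda$ and $\lambda'$ have the same intersection with every current in $Z(\alpha)$. As $MZ(\alpha)=Z(\alpha)$, so do $L\lambda$ and $L\lambda'$. Now apply Lemma \ref{lem:four} to a 2-chain $(A,B)$ with $z=1$. The elements $b^{\pm n}a^{\pm n}$ preserve a region, so they represent currents in $Z(\alpha)$. This proves \eqref{eq:profile}.

Call a curve \textbf{basic} if it lies in $\Sone$, or if it has exactly two arcs, one positive and one negative. Every such pair of arcs occurs. So any finitely supported non-negative function on arcs, with equal total weights on positive and negative arcs, is $N(\eta)$ for a weighted sum $\eta$ of basic curves.

Write $\zeta\lhd\lambda$ if the support of $N(\zeta)$ lies in that of $N(\lambda)$. For a basic curve $\zeta$ and any current $\lambda$, we claim that
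\begin{equation}\label{eq:support}
 \zeta\lhd\lambda\quad\text{implies}\quad L\zeta\lhd L\lambda .
\end{equation}
Take weighted curves $\lambda_n\to\lambda$. For some $\e>0$ and all large $n$, we have $N(\lambda_n)\geq\e N(\zeta)$. Hence $N(\lambda_n)=N(\e\zeta+\eta_n)$ for a weighted sum $\eta_n$ of basic curves. By \eqref{eq:profile}, $N(L\lambda_n)\geq\e N(L\zeta)$, and we pass to the limit.

Now let $\gamma\in\Sone$. By \eqref{eq:balance} there is a basic curve $\zeta\lhd L\gamma$. Then $L^{-1}\zeta\lhd\gamma$. As $N(L^{-1}\zeta)\neq0$ and $\gamma$ has only one arc, also $\gamma\lhd L^{-1}\zeta$. Thus $L\gamma\lhd\zeta$.

Suppose $\zeta$ has two arcs. Choose basic curves $\zeta_1,\zeta_2$ so that $\zeta_1$ shares only its positive arc with $\zeta$, and $\zeta_2$ only its negative arc. Then $\zeta\lhd\zeta_1+\zeta_2$, so $\gamma\lhd L^{-1}\zeta_j$ for some $j$. This gives $\zeta\lhd L\gamma\lhd\zeta_j$, a contradiction. So $\zeta\in\Sone$. The last statement follows from \eqref{eq:profile}.
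\end{proof}

We now put coordinates on $\Sone$. Fix a wall $A$, and identify it with $\R$ so that its stabilizer acts by integer translations. The \textbf{position} of a wall adjacent to $A$ is the foot on $A$ of their common perpendicular. On each side of $A$, positions order the adjacent walls in the same way as the disjoint intervals they cut off at infinity.

A curve $\gamma\in\Sone$ has a lift crossing $A$. Let $u_\gamma$ and $v_\gamma$ be the positions of the neighboring walls it crosses on the negative and positive sides. The point $(u_\gamma,v_\gamma)$ is defined up to $\Z(1,1)$. The arc of $\gamma$ determines, and is determined by, either coordinate modulo 1. A Dehn twist $D$ about $\alpha$, in the appropriate direction, acts by $(u,v)\mapsto(u,v+1)$. The curves with the same arc as $\gamma$ are the $D^t\gamma$ for $t\in\Z$. For $\gamma,\delta\in\Sone$ with different arcs, set
\[
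 \tau(\gamma,\delta)=\lfloor v_\gamma-v_\delta\rfloor-\lfloor u_\gamma-u_\delta\rfloor .
\]
Then
\begin{equation}\label{eq:twist}
 i(\gamma,\delta)=i_0+|\tau(\gamma,\delta)|,
\end{equation}
where $i_0\geq0$ depends only on the two arcs. Indeed, a lift of $\gamma$ and a lift of $\delta$ share at most one wall. If they share none, they cross exactly when they pass through a common region with linked entry and exit walls. Such pairs contribute $i_0$. If they share $A$, they cross exactly when their neighboring walls are in opposite orders on the two sides of $A$. Such pairs correspond to the integers between $u_\gamma-u_\delta$ and $v_\gamma-v_\delta$.

\begin{lem}\label{lem:permute}
The maps $L$ and $M$ permute $\Sone$, and commute with $D$ on it. We have $\tau(L\gamma,M\delta)=\tau(\gamma,\delta)$ whenever both sides are defined.
\end{lem}
\begin{proof}
Let $\gamma\in\Sone$, and let $\zeta\in\Sone$ have the arc that supports $N(L\gamma)$. Let $\sigma_t$ be a 3-chain of $D^t\zeta$, and let $p_t=N_{\sigma_t}(L\gamma)$. The current $L\gamma$ is ergodic and $i(L\gamma,\alpha)=1$. So almost all its lines cross only 3-chains of these types, and $\sum p_t=1$.

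Choose a simple $s\in\Sone$ whose arc differs from those of $\gamma$ and $\zeta$. The argument for \eqref{eq:twist} gives
\[
 i(L\gamma,D^ns)=\text{const}+\sum_tp_t\,|\tau(\zeta,s)+t-n| .
\]
As $D^ns$ is simple, this equals $i(\gamma,D^ns)=\text{const}+|\tau(\gamma,s)-n|$. Taking second differences in $n$ shows that $p_t=1$ for $t=\tau(\gamma,s)-\tau(\zeta,s)$. By Lemma \ref{lem:rigid}, $L\gamma=D^t\zeta$.

Thus $L\gamma\in\Sone$ and $\tau(L\gamma,s)=\tau(\gamma,s)$. Applying this to $D\gamma$, with the same $\zeta$ and $s$, gives $LD\gamma=DL\gamma$. The same holds for $L^{-1}$ and $M$. Finally, we compare \eqref{eq:twist} for the two sides of $i(D^nL\gamma,M\delta)=i(D^n\gamma,\delta)$, as functions of $n$.
\end{proof}

The function $\tau$ encodes a two-dimensional partial order, and such an order has few automorphisms. The argument below uses the forcing relation for transitive orientations, due to Gallai \cite{Gal}.

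\begin{prop}\label{prop:sign}
There is a homomorphism $\operatorname{sgn}:K\to\{\pm1\}$ so that $L$ and $M$ fix every curve of $\Sone$ when $\operatorname{sgn}(L,M)=1$. If $g\geq3$, this homomorphism is trivial.
\end{prop}
\begin{proof}
Fix a simple curve $s_0\in\Sone$, and translate both coordinates so that it sits at $(0,0)$. Let $\D$ be the set of $\gamma\in\Sone$ whose arc differs from that of $s_0$, and for which $\tau(\gamma,s_0)=0$. By Lemma \ref{lem:permute}, $L$ and $M$ preserve $\D$. We view $\D$ as a subset of $(0,1)^2$. Distinct points of $\D$ have distinct arcs, so they differ in both coordinates.

Choose two walls adjacent to $A$ on the negative side, and two on the positive side. We claim that infinitely many curves of $\Sone$ have a lift whose neighboring walls lie between the first two and between the last two. Let $R_\pm$ be the regions on either side of $A$. The limit sets of their stabilizers are Cantor sets. So we can choose $b$ stabilizing $R_-$, with $b^-$ strictly between the first two walls, and $c$ stabilizing $R_+$, with $c^+$ strictly between the last two. Choose $z$ with $zR_-=R_+$ and $zb^+\neq c^-$. Then $\gamma_n=c^nzb^n$ takes $R_-$ to $R_+$, while $\gamma_n^{-1}A\to b^-$ and $\gamma_nA\to c^+$. So the $\gamma_n$ give the required curves for large $n$.

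In particular, the values of each coordinate on $\D$ form a countable dense linear order without endpoints. Reparametrize $u$ increasingly, and replace $v$ by a decreasing reparametrization $w$, so that both take exactly the rational values in $(0,1)$. By the claim, $\D$ is now dense in the square. For $p\neq q$ in $\D$,
\[
 \tau(p,q)=1\quad\Longleftrightarrow\quad u_p<u_q\text{ and }w_p<w_q .
\]
We write $p\prec q$ in this case. By Lemma \ref{lem:permute},
\begin{equation}\label{eq:order}
 p\prec q\iff Lp\prec Mq,\qquad\text{provided that }p\neq q\text{ and }Lp\neq Mq .
\end{equation}
By density, $p\preceq p'$ if and only if all but finitely many $q\succ p'$ satisfy $q\succ p$. So $L$ is an automorphism of $(\D,\prec)$.

Say that $p$ is \textbf{left} of $q$ if $u_p<u_q$ and $w_p>w_q$. Of any two incomparable points, one is left of the other. If $p$ is incomparable to two comparable points, then it is left of both or of neither. Let $\Omega$ be the convex open set of pairs of points of the square with the first left of the second. Give $(p,q)\in\Omega\cap\D^2$ the sign $+1$ if $Lp$ is left of $Lq$, and $-1$ otherwise. The sign does not change if we replace $p$ or $q$ by a comparable point and stay in $\Omega$. Any two points of $\D$ in an open rectangle have a common upper bound in that rectangle. So the sign is constant on each product of open rectangles in $\Omega$. As $\Omega$ is connected, the sign is constant. This defines the homomorphism $\operatorname{sgn}$.

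If the sign is $+1$, then $L$ preserves the linear order on $\D$ given by $u$. But $L$ preserves intersection with a filling sum of simple curves, so its orbits on $\D$ are finite. An order-preserving bijection of a linearly ordered set with finite orbits is the identity. So $L$ fixes $\D$ pointwise, and by \eqref{eq:order} and density, so does $M$. Every curve of $\Sone$ is a twist of $s_0$ or of a point of $\D$. Hence $L$ and $M$ fix $\Sone$ pointwise.

If $g\geq3$, there are three disjoint simple curves $s_0,p,q$ that each cross $\alpha$ once. Indeed, three disjoint curves with connected complement are each crossed once by some non-separating simple curve. Their arcs are distinct, since $i(D^ts,s)=|t|$ for a simple $s\in\Sone$. By \eqref{eq:twist}, $\tau$ vanishes on each pair. So $p$ and $q$ are incomparable points of $\D$. They are fixed by $L$, and so the sign is $+1$.
\end{proof}

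\section{All curves}\label{sec:all}
\begin{prop}\label{prop:all}
If $(L,M)\in K$ and both maps fix every curve of $\Sone$, then both are the identity.
\end{prop}
\begin{proof}
We prove by induction on $k\geq3$ that
\[
 N_\sigma(L\lambda)=N_\sigma(\lambda)=N_\sigma(M\lambda)
\]
for every $k$-chain $\sigma$ and every curve $\lambda$ crossing $\alpha$.

Let $\sigma=(A_1,\dots,A_k)$. Let $R$ be the region between $A_1$ and $A_2$, and $R'$ the region between $A_{k-1}$ and $A_k$. Let $a$ and $b$ generate the stabilizers of $A_1$ and $A_k$. Choose $z$ with $zR=R'$ and $zA_1\neq A_k$, and consider the four elements
\[
 \gamma=b^{\pm n}za^{\pm n}.
\]
Each takes $R$ to $R'$. The distance from $A_{k-1}$ to $\gamma A_2$ equals the distance from $b^{\mp n}A_{k-1}$ to $za^{\pm n}A_2$. These last two walls converge to an endpoint of $A_k$ and an endpoint of $zA_1$, so the distance tends to infinity. Thus, for large $n$, the axis of $\gamma$ crosses exactly the walls of the blocks $\gamma^j(A_2,\dots,A_{k-1})$ for $j\in\Z$. Moreover, the gap between consecutive blocks is longer than any gap between consecutive walls in a block. In particular, $\gamma$ is primitive.

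We claim that $L$ and $M$ fix the curve $\gamma$. If $k=3$, then $\gamma\in\Sone$. If $k\geq4$, we show that $\gamma$ is $(k-2)$-rigid. A $(k-2)$-chain shared by two lifts either contains a long gap or is a block of both lifts. The stabilizer of a lift is transitive on its long gaps and on its blocks. So some element taking one lift to the other preserves this gap or this block, and must be trivial. The claim now follows from the inductive hypothesis and Lemma \ref{lem:rigid}.

Hence $i(L\lambda,\gamma)=i(\lambda,\gamma)$ for all four elements and all large $n$. By Lemma \ref{lem:four},
\[
 |N_\sigma(L\lambda)-N_\sigma(\lambda)|\leq N_x(L\lambda)+N_x(\lambda),
\]
where $x$ is the arc $(A_1,z^{-1}A_k)$. Varying $z$ gives infinitely many different arcs $x$. The right side is summable over $x$, by \eqref{eq:balance}. So the left side is zero. The same argument applies to $M$, which completes the induction.

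By Lemma \ref{lem:rigid}, $L$ and $M$ fix every curve that crosses $\alpha$. Multiples of these curves are dense in $\C(S)$, so $L$ and $M$ are the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
By Lemma \ref{lem:simple}, it is enough to show that every element of $K$ is induced by a mapping class. By Propositions \ref{prop:sign} and \ref{prop:all}, the homomorphism $\operatorname{sgn}$ is injective. So $K$ is trivial if $g\geq3$, and has order at most 2 if $g=2$.

In genus 2 we have $(\iota_*,\iota_*)\in K$. The involution $\iota$ exchanges the two pairs of pants cut out by three disjoint non-separating curves. So it moves a figure-eight curve in one of them, and $(\iota_*,\iota_*)$ is the non-trivial element of $K$. Together with (C4), this also shows that $\Mod^\pm(S)$ acts faithfully on curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isom}]
Existence follows from Proposition \ref{prop:linear} and Theorem \ref{thm:pairs}. A mapping class that acts trivially on $\PC_{fill}(S)$ acts trivially on its closure $\PC(S)$. So it fixes every curve, and is trivial.
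\end{proof}

\section{No coarse embedding}\label{sec:coarse}
We first construct the cone in Theorem \ref{thm:coarse}. As in \cite{Sap}, we give very different weights to the curves of a marking. We gain extra dimensions by adding a non-simple curve in each pair of pants.

Let $n=8g-8$. Give $\R^n/\R(1,\dots,1)$ the norm $\|t\|=\max t_j-\min t_j$, and let $\Delta$ be the cone $t_1\geq\dots\geq t_n$. It has dimension $8g-9$.

\begin{lem}\label{lem:cone}
There are a map $t\mapsto\mu_t$ from $\Delta$ to $\PC_{fill}(S)$ and a constant $C$ so that
\[
 \|t-s\|-C\leq d_{Th}(\mu_t,\mu_s)\leq\|t-s\| .
\]
\end{lem}
\begin{proof}
Let $\alpha_1,\dots,\alpha_{3g-3}$ be a pants decomposition. Let $\beta_j$ be a simple curve that crosses $\alpha_j$ and no other $\alpha_k$. Let $\omega_1,\dots,\omega_{2g-2}$ be figure-eight curves, one in each pair of pants. Form two lists of $n$ curves,
\begin{align*}
 (\eta_1,\dots,\eta_n)&=(\alpha_1,\dots,\alpha_{3g-3},\ \omega_1,\dots,\omega_{2g-2},\ \beta_1,\dots,\beta_{3g-3}),\\
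 (\lambda_1,\dots,\lambda_n)&=(\beta_1,\dots,\beta_{3g-3},\ \omega_1,\dots,\omega_{2g-2},\ \alpha_1,\dots,\alpha_{3g-3}).
\end{align*}
Then $i(\eta_j,\lambda_j)\geq1$, and $i(\eta_k,\lambda_j)=0$ for $k<j$. The current $\mu_t=\sum e^{t_j}\eta_j$ is filling. Every ratio $i(\mu_t,\lambda)/i(\mu_s,\lambda)$ lies between the least and the greatest of the numbers $e^{t_j-s_j}$, which gives the upper bound. For $t\in\Delta$ we have
\[
 e^{t_j}\leq i(\mu_t,\lambda_j)\leq C_0e^{t_j},
\]
where $C_0=\max_j\sum_ki(\eta_k,\lambda_j)$. This gives the lower bound with $C=2\log C_0$.
\end{proof}

Next we show that Teichm\"uller space is uniformly contractible for $d_{Th}$. On $\T(S')$ both summands of $d_{Th}$ are non-negative \cite{Thu}. So if $d_{Th}(X,Y)\leq r$, then lengths in $X$ and $Y$ differ by a factor of at most $e^r$.

\begin{lem}\label{lem:contractible}
For each $r$ there is an $r'$ so that every ball $B(X,r)$ in $(\T(S'),d_{Th})$ is contractible inside $B(X,r')$.
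\end{lem}
\begin{proof}
All bounds below depend only on $r$ and $S'$. Let $\{\alpha_j\}$ be a Bers pants decomposition of $X$. Use Fenchel--Nielsen coordinates for it, with twists measured as angles.

First, move the length coordinates of each $Y\in B(X,r)$ linearly to those of $X$, keeping the angles fixed. The lengths involved are bounded above, and change by bounded factors. By \cite{Bis}, the corresponding pairs of pants are related by uniformly quasiconformal maps, which are built from maps of right-angled hexagons and are affine on each boundary curve. These glue together, because the angles are fixed. A $k$-quasiconformal map changes geodesic lengths by a factor of at most $k$, by Wolpert's lemma \cite[Chapter 12]{FM}. So this homotopy stays in a ball $B(X,r_1)$ with $r_1$ bounded.

Each point now has the form $X_t$, obtained from $X$ by twisting a distance $t_j$ along each $\alpha_j$. Let $w_j$ be the width of the standard collar of $\alpha_j$ in $X$, which is the same in every $X_t$. Let $\beta_j$ be the shortest curve in $X$ that crosses $\alpha_j$ and no other $\alpha_k$. As the pants curves have bounded length, $\ell_X(\beta_j)\leq Cw_j$. The standard estimate for lengths under an earthquake \cite[Section 7]{BKS} gives
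\[
 \ell_{X_t}(\beta_j)\geq|t_j|\,i(\alpha_j,\beta_j)-\ell_X(\beta_j).
\]
So $|t_j|\leq(1+e^{r_1})\ell_X(\beta_j)\leq C'w_j$. For every curve $\gamma$ and every $s\in[0,1]$, the collar lemma now gives
\[
 |\ell_{X_{st}}(\gamma)-\ell_X(\gamma)|\leq\sum_j|t_j|\,i(\gamma,\alpha_j)\leq C'\min\{\ell_X(\gamma),\ell_{X_{st}}(\gamma)\}.
\]
Thus the contraction $X_t\mapsto X_{st}$ stays within $2\log(1+C')$ of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coarse}]
The first statement is Lemma \ref{lem:cone}. Suppose that $m=6g'-6<8g-9$, and that $\PC_{fill}(S)$ coarsely embeds in $\T(S')$. Then there is a coarse embedding $F:\Delta\to\T(S')$.

For every $R$, the cone $\Delta$ contains the boundary $\Sigma$ of a centrally symmetric $(m+1)$-dimensional cube, in which antipodal points are at least $R$ apart. Triangulate $\Sigma$ by simplices of diameter at most 1. Using Lemma \ref{lem:contractible}, extend $F$ from the vertices over one skeleton at a time. We get a continuous map $\Sigma\to\T(S')$ that sends each simplex to a set of diameter at most $r$, where $r$ does not depend on $R$.

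As $\T(S')$ is homeomorphic to $\R^m$, the Borsuk--Ulam theorem gives two antipodal points with the same image. So two vertices that are at least $R-2$ apart have $F$-images at most $2r$ apart. This is a contradiction for large $R$.

Finally, $6g-6<8g-9$ for all $g\geq2$, and a quasi-isometry is a coarse embedding.
\end{proof}

\end{document}
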